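\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\alt}{\mathrm{alt}}

\title{Minimum supports of eigenfunctions of the Star graphs\\ and spectral constraints on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Star graph $S_n$ is the Cayley graph of the symmetric group generated by the transpositions $(1\,i)$. Its eigenvalues are the integers $\theta$ with $|\theta|\le n-1$. We ask for the least number $\mu(n,\theta)$ of nonzeros of a $\theta$-eigenfunction, which was known only for $|\theta|\ge n-2$. For fixed $\gamma<1/2$, large $n$ and $|\theta|\ge n/(\ln n)^{\gamma}$, hence for all but $o(n)$ eigenvalues, we determine $\mu(n,\theta)$ exactly and describe all optimal eigenfunctions. The formula fails for $|\theta|\le n/(\ln n)^{2+\varepsilon}$, where much sparser eigenfunctions exist. For every eigenvalue we prove $\ln\mu(n,\theta)=\Theta(|\theta|\ln n+n\ln\ln n)$. We also determine, up to a constant factor, the minimum support of a function on the symmetric group whose spectrum lies in the levels from $i$ to $j$, for all $i\le j\le(1-\varepsilon)n$.
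\end{abstract}

\section{Introduction}

The difference of two perfect codes of a regular graph, or of two equitable $2$-partitions with equal parameters, is an eigenfunction. Lower bounds on the supports of eigenfunctions are therefore lower bounds on the sizes of trades \cite{KMP}. The problem of finding the minimum support for a given graph and eigenvalue is surveyed in \cite{SV}. For the Hamming graphs it was solved by Valyuzhenich and Vorob'ev \cite{VV} and, in the remaining cases, by Valyuzhenich \cite{V}. Their results cover every sum of consecutive eigenspaces. The Johnson graphs with a large ground set were treated in \cite{VMV}. In both families, the difference of two restrictions of an eigenfunction is an eigenfunction of a smaller graph, and this makes induction possible.

The main example studied outside the class of distance-regular graphs is the Star graph $S_n$, where no such reduction is available. Goryainov, Kabanov, Konstantinova, Shalaginov and Valyuzhenich \cite{PI} constructed the so-called $PI$-eigenfunctions for the eigenvalues $\theta\ge(n-1)/2$. Kabanov, Konstantinova, Shalaginov and Valyuzhenich \cite{KKSV} proved that the minimum support for $\theta=n-2$ and $n\ge8$ is $2(n-1)!$, and found the optimal functions. As far as we know, the problem was open for every $|\theta|\le n-3$.

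Let $M(N,b)$ be the least value of $n_1!\cdots n_b!$ subject to $n_1+\dots+n_b=N$. We prove that for fixed $\gamma<1/2$, large $n$ and $|\theta|\ge n/(\ln n)^\gamma$ the minimum support equals
$$(|\theta|+1)!\cdot M(n-1,|\theta|),$$
and we characterize the eigenfunctions that attain it. For $|\theta|\le n/\ln n$ we show that the logarithm of the minimum support lies between $(1-o(1))n\ln\ln n$ and $(2+o(1))n\ln\ln n$. On the way we obtain, up to a constant factor, the analogue for the symmetric group of the bounds in \cite{VV}: the minimum support in the levels from $i$ to $j$ has order $(n-j)!\,M(n,n-i)$ if $j\le(1-\varepsilon)n$.

The missing reduction is replaced by a dichotomy. Either some difference of a function has an unusually small support, which is a gain in the induction, or the function is a polynomial in the edges of a graph of small degree, and then its monomials can be counted. Some ingredients have precedents. Differences are the basic tool in \cite{VV,VMV}. For functions of degree one on the symmetric group they were used in \cite{KKSV}, and by Filmus \cite{F} to obtain sparse representations. Counting terms by evaluation at generic matrices of low rank is an idea of Draisma, Kahle and Wiersig \cite{DKW}, whose theorem we also use.

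Section 2 fixes the notation and Section 3 gives the constructions. In Section 4 we prove the dichotomy, and in Section 5 we count monomials. Section 6 contains the bound for functions with spectral constraints. Large and small eigenvalues of the Star graph are treated in Sections 7 and 8. Section 9 discusses what remains open.

\section{Basic definitions}

All functions are real-valued, and $|f|$ is the number of nonzeros of $f$.

Let $X$ and $Y$ be sets of size $N$. We call their elements {\em positions} and {\em values}, and both are {\em points}. An {\em edge} is an element of $X\times Y$. For an integer $\Delta\ge1$, a {\em $\Delta$-graph} is a set of edges with at most $\Delta$ edges at each point. Let $\Omega(X,Y)$ be the set of perfect matchings, that is, of bijections $X\to Y$. After numbering $X$ and $Y$ it becomes the symmetric group $\Sym_N$.

A point is {\em free} in a matching $m$ if $m$ does not cover it. There are $h(m)=N-|m|$ free positions and equally many free values. Together they form the {\em free block} of $m$. Define $x_m$ on $\Omega(X,Y)$ by $x_m(\sigma)=1$ if $m\subseteq\sigma$ and $x_m(\sigma)=0$ otherwise. Let $V_a$ be the span of all $x_m$ with $h(m)\ge a$. Thus $V_a=0$ for $a>N$.

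The {\em spectrum} of a function $g$ on $\Sym_N$ is the set of partitions $\lambda$ for which the $\lambda$-isotypic component of $g$ is nonzero. We refer to \cite{Sagan} for the representations $S^\lambda$. For $0\le i\le j<n$ let $U_{[i,j]}(n)$ be the space of functions on $\Sym_n$ such that $i\le n-\lambda_1\le j$ for all $\lambda$ in the spectrum. For an $X\times Y$ matrix $z$ put
$$\widehat g(z)=\sum_{\sigma}\sgn(\sigma)g(\sigma)\prod_{(i,j)\in\sigma}z_{ij}.$$
Up to sign, $\widehat{x_m}(z)$ is $\prod_{(i,j)\in m}z_{ij}$ times the minor of $z$ on the free block of $m$. The following lemma is standard (see also \cite{EFP}).

\begin{lemma}\label{rank}
For $a\ge1$ the following are equivalent: (1) $g\in V_a$; (2) $\lambda_1\ge a$ for all $\lambda$ in the spectrum of $g$; (3) $\widehat g$ vanishes on all matrices of rank less than $a$.
\end{lemma}
\begin{proof}
The space $V_a$ is the two-sided ideal generated by the indicator of $\Sym_a$, so (1) and (2) are equivalent by the branching rule. Writing $z_{ij}=\langle v_i,w_j\rangle$, we see that (3) says that $\sgn\cdot g$ acts as zero on $(\mathbb R^{a-1})^{\otimes N}$. The constituents of this module are the $S^\lambda$ with fewer than $a$ rows, and multiplication by $\sgn$ transposes the diagrams.
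\end{proof}

By \cite[Theorem 3.1]{DKW}, a nonzero polynomial vanishing on all matrices of rank less than $a$ has at least $a!$ terms. This gives the next lemma.

\begin{lemma}\label{dkw}
If $g\in V_a$ and $g\not\equiv0$, then $|g|\ge a!$.
\end{lemma}

The {\em Star graph} $S_n$ has vertex set $\Sym_n$ and adjacency operator
$$Af(\sigma)=\sum_{i=2}^nf(\sigma\circ(1\,i)).$$
A {\em $\theta$-eigenfunction} is a function $f\not\equiv0$ with $Af=\theta f$, and $\mu(n,\theta)$ is the least $|f|$ among them. In the group algebra, $A$ is right multiplication by the Jucys--Murphy element $J=\sum_i(1\,i)$. The {\em content} of the box in row $p$ and column $q$ of a diagram is $q-p$.

\begin{lemma}[\cite{Jucys,CF}]\label{jm}
The eigenvalues of $J$ on $S^\lambda$ are the contents of the removable boxes of $\lambda$.
\end{lemma}

Multiplication by $\sgn$ turns $\theta$-eigenfunctions into $(-\theta)$-eigenfunctions. So it suffices to consider eigenvalues $c\ge0$.

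A partition of a set is {\em balanced} if the sizes of its blocks differ by at most one. The minimum defining $M(N,b)$ is attained exactly at balanced sizes, so
\begin{equation}\label{M}
M(N,b)=\prod_{t=1}^N\lceil t/b\rceil=\prod_{k\ge1}(1+1/k)^{\max(N-bk,0)}.
\end{equation}
Consequently, if $r$ is an integer and $1\le N\le rb$, then
\begin{equation}\label{Mineq}
M(N,b)\le r\,M(N-1,b),\qquad M(N,b)\le e^r M(N,b+1).
\end{equation}

\section{Constructions of functions with small support}

Let $B$ be a set of positions and $U$ a set of values with $|U|\in\{|B|-1,|B|\}$. The permutations of $B$ act simply transitively on the matchings of $U$ into $B$. Fix one such matching $m$ and put
$$\alt(B,U)=\sum_{\pi\in\Sym(B)}\sgn(\pi)\,x_{\pi m}.$$
For $1\le c\le n-1$ let $F(n,c)$ be the class of nonzero multiples of the functions
$$\prod_{t=1}^c\alt(B_t,U_t),$$
where $B_1,\dots,B_c$ is a balanced partition of $\{2,\dots,n\}$ and $U_1,\dots,U_c$ are disjoint sets of values with $|U_t|=|B_t|-1$. These functions are modelled on polytabloids. For $c\ge(n-1)/2$ they are the multiples of the $PI$-eigenfunctions of \cite{PI}.

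Suppose that $f=\sum\varphi(m)x_m$, where position $1$ is free in every $m$, and let $d=n-1-c$. Consider the permutations with $\sigma(1)=y$. On them $Ax_m=(n-1-|m|)x_m$ if $y$ is free in $m$, and $Ax_m=x_{m\setminus(i,y)}$ if $(i,y)\in m$. So on these permutations
\begin{equation}\label{eig}
Af-cf=\sum_{m:\ y\text{ free}}\Big((d-|m|)\varphi(m)+\sum_{i}\varphi(m\cup(i,y))\Big)x_m .
\end{equation}

\begin{lemma}\label{constr}
\begin{enumerate}
\item Every $f\in F(n,c)$ is a $c$-eigenfunction of $S_n$ with $|f|=(c+1)!\,M(n-1,c)$.
\item The space $U_{[i,j]}(n)$ contains a function $f$ with $|f|=(n-j)!\,M(n,n-i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The product is a signed sum of $M(n-1,c)$ functions $x_m$ with $|m|=d$ and with disjoint supports. Every inner sum in \eqref{eig} has either no nonzero terms or two opposite ones.

2. Take $f=\prod\alt(B_t,U_t)$ for a balanced partition of all positions into $n-i$ blocks and disjoint sets $U_t$, where $|U_t|=|B_t|-1$ for exactly $n-j$ blocks. Then $f\in V_{n-j}$ and $f$ has the stated support. If $h(m)>n-i$, then two free positions of $m$ lie in one block. Their transposition fixes $x_m$ and negates $f$. So $f$ is orthogonal to $V_{n-i+1}$.
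\end{proof}

For small eigenvalues we use a different construction.

\begin{lemma}\label{small}
If $0\le c\le n/\ln n$, then $\ln\mu(n,c)\le 2n\ln\ln n+O(n)$.
\end{lemma}
\begin{proof}
Let $n$ be large and $T=\lceil 2n/\ln n\rceil$. Let $G$ be the Young subgroup of a balanced partition into $T$ blocks, and put $s_+=\sum_{\pi\in G}\pi$ and $s_-=\sum_{\pi\in G}\sgn(\pi)\pi$. By Young's rule, $s_+$ is nonzero on $S^\lambda$ exactly when $\lambda$ dominates the balanced partition, that is, when $\lambda$ has at most $T$ rows. Likewise $s_-$ is nonzero exactly when $\lambda$ has at most $T$ columns. For $\pi,\pi'\in\Sym_n$ put
$$f=s_+\,\pi\,s_-\,\pi'\prod_{|k|<T,\ k\ne c}(J-k).$$
The operator $J$ is symmetric, so by Lemma \ref{jm} the element $f(J-c)$ vanishes on every $S^\lambda$. Hence $Af=cf$. Also $|f|\le M(n,T)^2n^{2T}\le(\ln n)^{2n}e^{O(n)}$.

It remains to make $f$ nonzero. Put $q=1$ if $c\ge\ln n$, and $q=\lceil\ln n\rceil+1$ otherwise. Start with the rectangle with $q$ rows and $q+c$ columns. Lengthen its first $q+c-1\ge\ln n$ columns one after another, each to at most $T$ boxes, until there are $n$ boxes. The resulting diagram $\lambda$ fits into a $T\times T$ square and has a removable box of content $c$. So $s_+$, $s_-$ and $\prod(J-k)$ are nonzero on $S^\lambda$. By irreducibility, $f$ is nonzero on $S^\lambda$ for suitable $\pi$ and $\pi'$.
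\end{proof}

\section{Reduction Lemma}

Let $H$ be a $\Delta$-graph. Edges outside $H$ are called {\em light}. An {\em $H$-polynomial} is a sum $\sum\varphi(m)x_m$ over matchings $m\subseteq H$, and its {\em monomials} are the $m$ with $\varphi(m)\ne0$. For a matching $m\subseteq H$ put $\Omega_m=\{\sigma:\sigma\cap H=m\}$. These sets are disjoint. If $m$ is an inclusion-minimal monomial, then the polynomial equals $\varphi(m)$ on $\Omega_m$.

A {\em swap} exchanges the values at two positions. It is {\em light} if both removed edges and both added edges are light.

\begin{lemma}\label{omega}
Let $m\subseteq H$ be a matching with $h=h(m)\ge8\Delta$.
\begin{enumerate}
\item $|\Omega_m|\ge e^{-2\Delta}h!$.
\item Any two elements of $\Omega_m$ are joined by a sequence of light swaps.
\item Some matrix $z$ of rank at most $h$ vanishes on $H\setminus m$ and has $\widehat{x_m}(z)\ne0$.
\end{enumerate}
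\end{lemma}
\begin{proof}
In the first two parts we work inside the free block of $m$.

1. Let $E_k$ be the set of bijections whose first $k$ positions carry light edges. Each element of $E_{k-1}\setminus E_k$ admits at least $h-2\Delta$ swaps at position $k$ which add two light edges. These swaps lead into $E_k$, and each element of $E_k$ arises at most $\Delta$ times. So $|E_{k-1}|\le(1+2\Delta/h)|E_k|$, and the claim follows.

2. Let $\sigma\ne\tau$. We increase the number of positions where they agree by applying light swaps to both. Take $i$ with $\sigma(i)\ne\tau(i)$ and $k$ with $\sigma(k)=\tau(i)$. Choose a value $y\notin\{\sigma(i),\sigma(k),\tau(k)\}$ such that, for $p=\sigma^{-1}(y)$ and $q=\tau^{-1}(y)$, the edges
$$(k,y),\quad(p,\sigma(k)),\quad(q,\tau(k)),\quad(p,\sigma(i))$$
are light. At most $4\Delta+3$ values are excluded. Swap $k,p$ in $\sigma$ and $k,q$ in $\tau$. This creates an agreement at $k$. An agreement is destroyed only if $p=q$. In that case we also swap $i,p$ in $\sigma$, which creates an agreement at $i$ and destroys none.

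3. Choose $v_i\in\mathbb R^h$, $i\in X$, any $h$ of which are independent. Let $W_j$ be the orthogonal complement of $\{v_i:(i,j)\in H\setminus m\}$. We take $z_{ij}=\langle v_i,w_j\rangle$ with $w_j\in W_j$. For $(i,j)\in m$ we can choose $w_j$ so that $z_{ij}\ne0$. It remains to choose independent vectors $w_j$ for the free values. By Rado's theorem on independent transversals \cite{Rado}, this is possible if $\dim\sum_{j\in I}W_j\ge|I|$ for every set $I$ of free values.

For $|I|\le\Delta$ this holds since $\dim W_j\ge h-\Delta$. For two sets of at most $\Delta$ vectors $v_i$, the intersection of the spans is the span of the intersection. If $|I|>\Delta$, no position is joined in $H$ to all of $I$. Hence $\bigcap_{j\in I}W_j^\perp=0$ and the sum is $\mathbb R^h$.
\end{proof}

\begin{lemma}\label{indep}
An $H$-polynomial $g\in V_{a+1}$ has no monomial with $8\Delta\le h(m)\le a$. In particular, the functions $x_m$ with $m\subseteq H$ and $h(m)\ge8\Delta$ are linearly independent.
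\end{lemma}
\begin{proof}
We may delete all monomials with $h(m)>a$. Let $m$ be a smallest remaining monomial. If $h(m)\ge8\Delta$, take $z$ from Lemma \ref{omega}(3). Every other monomial contains an edge of $H\setminus m$, so $\widehat g(z)=\varphi(m)\widehat{x_m}(z)\ne0$. This contradicts Lemma \ref{rank}.
\end{proof}

For an $H$-polynomial $g$ put $\partial_{ij}g=\sum_{m\ni(i,j)}\varphi(m)x_{m\setminus(i,j)}$. We regard it as a function on $\Omega(X\setminus i,Y\setminus j)$.

\begin{lemma}\label{split}
Let $a$ be sufficiently large and $\Delta\le a^{4/5}$. Let $g$ be an $H$-polynomial with $h(m)\ge a$ for all monomials, and let $y$ be a value. Write $g=g'+g''$, where $g'$ collects the monomials covering $y$. Then
$$|g|\ge|g'|+\tfrac12|g''|\qquad\text{and}\qquad|g'|=\sum_i|\partial_{iy}g|.$$
The same holds with the roles of positions and values exchanged.
\end{lemma}
\begin{proof}
The equality is clear. Let $Z$ be the set of nonzeros of $g''$ whose edge at $y$ lies in $H$. All common nonzeros of $g'$ and $g''$ are in $Z$, so it suffices to show that $|Z|\le|g''|/4$.

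Each nonzero of $g''$ contains an inclusion-minimal monomial $m$ of $g''$. Put $h=h(m)$. The number of $\sigma\supseteq m$ with at most $a^{9/10}$ light edges is at most $2^hh^{h^{9/10}}\Delta^h\le h^{(4/5+o(1))h}$. By Lemma \ref{omega}(1) this is at most $|\Omega_m|/8$. Summing over $m$, we get at most $|g''|/8$ such nonzeros.

Let $\sigma\in Z$ have more than $a^{9/10}$ light edges. Its edge at $y$ can be swapped with a light edge, so that both added edges are light, in at least $a^{9/10}-2\Delta\ge8\Delta$ ways. This does not change the value of $g''$, and each result arises at most $\Delta$ times. So there are at most $|g''|/8$ such $\sigma$.
\end{proof}

A {\em difference} of $g$ is a function on $\Omega(X\setminus\{i,i'\},Y\setminus\{j,j'\})$ of the form
$$D_{ii'}^{jj'}(\tau)=g\big(\tau\cup\{(i,j),(i',j')\}\big)-g\big(\tau\cup\{(i,j'),(i',j)\}\big).$$
The differences of a function from $V_a$ lie in $V_{a-1}$. Indeed, the difference of $x_m$ is zero if all four points are free in $m$. Otherwise each of its two terms is $0$ or $\pm x_{m'}$ with $|m'|<|m|$.

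\begin{lemma}[Reduction Lemma]\label{red}
Let $a$ be sufficiently large and let $K\le a^{1/10}$ be a positive integer. Let $g\in V_a$, $g\not\equiv0$. Suppose that every nonzero difference $D$ of $g$ satisfies
$$|D|\ge\frac{|g|}{Ka},\qquad\text{and moreover}\qquad|D|\ge\frac{|g|}{K\sqrt a}\ \text{ if }D\in V_a.$$
Then $g$ is an $H$-polynomial for some $2K$-graph $H$, with $h(m)\ge a$ for all monomials.
\end{lemma}
\begin{proof}
Let $H$ consist of the edges contained in at least $|g|/a^{4/5}$ nonzeros of $g$. It is a $\Delta$-graph for $\Delta=\lfloor a^{4/5}\rfloor$. We shall shrink $H$ in the last step.

\textbf{Step 1: light swaps preserve $g$.} Fix values $j\ne j'$ and write $D_{ii'}=D_{ii'}^{jj'}$. Let $\Gamma$ be the graph on $X$ formed by the pairs $ii'$ with $D_{ii'}\not\equiv0$. We must show that for each such pair one of the four edges between $\{i,i'\}$ and $\{j,j'\}$ is in $H$.

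At least $\sum_{i'}|D_{ii'}|$ nonzeros of $g$ contain $(i,j)$ or $(i,j')$. This sum is at least $2|g|/a^{4/5}$ if $i$ has degree at least $\delta=\lceil a^{1/3}\rceil$ in $\Gamma$, and also if some nonzero $D_{ii'}$ lies in $V_a$. Let $\Gamma'$ be the subgraph induced on the vertices of degree less than $\delta$. It suffices to prove that $D_{ii'}\in V_a$ for all $ii'\in\Gamma'$.

The sum of $|D_{ii'}|$ over all unordered pairs is at most $|g|$, so $\Gamma$ has at most $Ka$ edges. We first colour the vertices of $\Gamma'$ with at most $a/2$ colours so that different edges receive different pairs of colours. We do this greedily. At a vertex $p$ we forbid
\begin{itemize}
\item the colours present within distance two of $p$;
\item the colours whose vertices already have total degree at least $\delta$;
\item the colours already paired on an edge with the colour of a neighbour of $p$.
\end{itemize}
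The total degree of each colour stays below $2\delta$. So at most $\delta^2+2Ka/\delta+2\delta^2=o(a)$ colours are forbidden, and the colouring exists.

Take any $v_p,w_q\in\mathbb R^{a-1}$ ($p\in X$, $q\in Y$) with $w_j=w_{j'}=w$, and put $z_{pq}=\langle v_p,w_q\rangle$. By Lemma \ref{rank},
$$0=\widehat g(z)=\sum_{ii'\in\Gamma}\pm\langle v_i,w\rangle\langle v_{i'},w\rangle\,\widehat{D_{ii'}}(z),$$
where $\widehat{D_{ii'}}(z)$ does not depend on $w$. Fix the vectors $v_p$ for the at most $2Ka/\delta$ vertices outside $\Gamma'$. Let $w$ range over their orthogonal complement $W$, which has dimension at least $a/2$. Then only the pairs of $\Gamma'$ remain in the sum.

If $v_i$ is the vector of an orthonormal basis of $W$ indexed by the colour of $i$, the quadratic forms $\langle v_i,w\rangle\langle v_{i'},w\rangle$, $ii'\in\Gamma'$, are distinct monomials. Hence they are linearly independent on $W$ for generic $v_i$. So $\widehat{D_{ii'}}(z)=0$ for generic, and therefore for all, choices of the vectors. By Lemma \ref{rank}, $D_{ii'}\in V_a$.

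\textbf{Step 2: $g$ is an $H$-polynomial.} By Step 1 and Lemma \ref{omega}(2), $g$ is constant on $\Omega_m$ whenever $h(m)\ge8\Delta$. For $m\subseteq H$ with $h(m)\ge a$, define $\varphi(m)$ recursively so that this constant equals $\sum_{m'\subseteq m}\varphi(m')$. Put $g_1=g-\sum\varphi(m)x_m\in V_a$. This function is constant on $\Omega_m$ if $h(m)\ge8\Delta$, and is zero there if $h(m)\ge a$.

Suppose that $g_1\not\equiv0$. Choose a nonzero $\sigma$ of $g_1$ with $m=\sigma\cap H$ as small as possible. Then $h(m)<a$. If $z$ vanishes on $H\setminus m$, only elements of $\Omega_m$ contribute to $\widehat{g_1}(z)$.

If $h(m)\ge8\Delta$, the matrix from Lemma \ref{omega}(3) gives $\widehat{g_1}(z)=g_1(\sigma)\widehat{x_m}(z)\ne0$. If $h(m)<8\Delta$, take $v_i\in\mathbb R^{a-1}$ in general position. For each $j$ there are at most $9\Delta$ edges $(i,j)\notin\sigma$ lying in $H$ or in the free block of $m$. Choose $w_j$ so that $z_{ij}=\langle v_i,w_j\rangle$ vanishes on these edges and not on $\sigma$. Then $\sigma$ alone contributes, and again $\widehat{g_1}(z)\ne0$. Both cases contradict Lemma \ref{rank}. So $g=\sum\varphi(m)x_m$.

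\textbf{Step 3: few edges are used.} Let $(i,j)$ belong to a monomial $m$. Choose a value $j'$ free in $m$ with $(i,j')$ light. There are at least $a/2$ positions $i'$ free in $m$ with $(i',j)$ and $(i',j')$ light. For each of them $D_{ii'}^{jj'}$ is the restriction of $\partial_{ij}g$ to the bijections containing $(i',j')$. It has the monomial $m\setminus(i,j)$, so it is nonzero by Lemma \ref{indep}. Hence $|\partial_{ij}g|\ge|g|/(2K)$. By Lemma \ref{split}, the edges that occur in monomials form a $2K$-graph.
\end{proof}

\section{Counting monomials}

A function $q$ on the set of matchings has {\em degree at most $k$} if it is a linear combination of the indicators of the conditions $R\subseteq m$ with $|R|\le k$. The degree of a product is at most the sum of the degrees. The function $h(m)$ and the indicator that a given point is free have degree at most one.

Let $\psi$ be a function on matchings. The {\em state} of a value in a matching is its position, or the symbol $*$ if it is free. Fix an order of the values and a nonzero $m_0$ of $\psi$. The {\em branching number} $k_j$ is the number of states of the value $j$ among the nonzeros of $\psi$ that agree with $m_0$ on all earlier values.

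\begin{lemma}\label{count}
Let $b\ge1$ and $0\le p\le N$. Let $\psi\not\equiv0$ be supported on matchings with $h(m)=h$. Suppose that
\begin{enumerate}
\item[(a)] $\sum_m\psi(m)q(m)=0$ whenever $\deg q<N-b-p$;
\item[(b)] if $|R|+h<N-b$, the sum of $\psi(m)$ over all $m\supseteq R$ with a prescribed free block is zero.
\end{enumerate}
Then for every order, every $m_0$ and every $k\ge1$, at least $N-p-bk$ branching numbers exceed $k$. Consequently $|\psi|\ge M(N-p,b)$.
\end{lemma}
\begin{proof}
Let $I=\{j:k_j>k\}$. Take distinct vectors $v_i$, $i\in X\cup\{*\}$, of the form $(1,t,\dots,t^{k-1})$, with $t=0$ for $v_*$. Any $k$ of them are independent. For $j\notin I$ choose $w_j$ so that $\langle v_i,w_j\rangle$ is $1$ for the state $i$ of $j$ in $m_0$, and $0$ for the other $k_j-1$ states counted by $k_j$. Consider
$$Q=\sum_m\psi(m)\prod_{(i,j)\in m,\ j\notin I}\langle v_i,w_j\rangle\prod_{j\notin I\text{ free}}\langle v_*,w_j\rangle\prod_{i\text{ free}}\langle v_i,v_*\rangle,$$
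where $m$ runs over the matchings that agree with $m_0$ on $I$. For $m\ne m_0$ the first disagreement gives a zero factor. So $Q=\psi(m_0)\ne0$.

The expression $Q$ is linear in each $w_j$ with $j\notin I$, and in each $v_i$ with $i\in X$ not matched into $I$ by $m_0$. So it stays nonzero under some replacement of these vectors by standard basis vectors. This colours the corresponding points with colours $1,\dots,k$, and the following set $\mathcal M$ has a nonzero sum of $\psi$. It consists of the matchings with $h(m)=h$ that agree with $m_0$ on $I$, in which all other edges are monochromatic and all coloured free points have colour $1$.

Let $n_l$ be the number of values of colour $l$. Since $\mathcal M$ is nonempty, for $l\ge2$ there are also $n_l$ positions of colour $l$. So a matching with $h(m)=h$ lies in $\mathcal M$ exactly when it agrees with $m_0$ on $I$ and each value of colour $l\ge2$ has a position of the same colour. This condition has degree at most $N-n_1$. By (a), $n_1\le b+p$.

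For $l\ge2$, split $\mathcal M$ according to the free block and the set $R$ of edges not of colour $l$. Each part gives a sum as in (b) with $|R|+h=N-n_l$. So $n_l\le b$. Therefore $|I|\ge N-p-bk$.

By \eqref{M} we get $\prod_jk_j\ge M(N-p,b)$. Choosing the states uniformly at random one after another shows that
\begin{equation}\label{kraft}
\sum_{m_0}\prod_jk_j^{-1}=1 .
\end{equation}
The bound on $|\psi|$ follows.
\end{proof}

Let $U$ be a set of values. A function $\psi$ on the matchings of $U$ into $X$ is {\em harmonic} if $\sum_i\psi(m\cup(i,u))=0$ for every $u\in U$ and every matching $m$ of $U\setminus u$ into $X$.

\begin{lemma}\label{harm}
Let $|X|=N$, $|U|=d$ and $c=N-d\ge1$. If $\psi\not\equiv0$ is harmonic, then $|\psi|\ge M(N,c)$. In the case of equality, $\sum\psi(m)x_m$ is a multiple of $\prod_{t=1}^c\alt(B_t,U_t)$, where the $B_t$ form a balanced partition of $X$, the $U_t$ partition $U$, and $|U_t|=|B_t|-1$.
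\end{lemma}
\begin{proof}
Add $c$ values that are always free. By harmonicity, $\psi$ is orthogonal to all functions of degree less than $d$. This gives (a) and (b) of Lemma \ref{count} with $h=b=c$ and $p=0$, and the bound follows.

Suppose that equality holds, and let $S$ be the support of $\psi$. Fix $m\in S$. For $W\subseteq U$ let $S_W$ be the set of members of $S$ that agree with $m$ outside $W$. For $u\notin W$ let $k(u|W)$ be the number of positions taken by $u$ in $S_{W\cup u}$. If we build $U$ by adding one value at a time, the numbers $k(u|W)$ at the successive steps are the branching numbers for the reverse order. By \eqref{kraft}, all inequalities of Lemma \ref{count} are tight. So in any order, $\min(d,c)$ steps have $k=2$ and the others have $k\ge3$.

By harmonicity, in any member of $S$ any value $u\in U$ can be moved to some free position without leaving $S$. Let $\omega(W)$ be the set of free positions of $m$ that are covered by some member of $S_W$. If $k(u|W)=2$, then $u$ moves to one and the same position in all members of $S_W$. That position lies in $\omega(W\cup u)\setminus\omega(W)$. If a step with $k\ge3$ exists, there are $c$ steps with $k=2$, and they use up all $c$ free positions. Hence a step enlarges $\omega$ if and only if it has $k=2$.

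The first step always enlarges $\omega$. So each $u$ can be moved to exactly one free position $o_m(u)$. Considering the second step, we see that $o_m(u')\ne o_m(u)$ if and only if $k(u'|\{u\})=2$. For each free position $o$ put $U_o=\{u:o_m(u)=o\}$, and let $B_o$ consist of $o$ and the positions of $U_o$ in $m$.

Let $m'$ arise from $m$ by moving $u$. The number $k(u'|\{u\})$ is the same for $m$ and $m'$. If it exceeds $2$, then $o_{m'}(u')=o_{m'}(u)$ is the position vacated by $u$. If it equals $2$, then $o_{m'}(u')=o_m(u')$. So $m$ and $m'$ define the same pairs $(B_o,U_o)$. Thus a value of $U_o$ can always be moved to the free position of $B_o$, and each such move negates $\psi$. These moves reach all $\prod|B_o|!$ matchings that send every $U_o$ into $B_o$. Since $\prod|B_o|!\ge M(N,c)=|S|$, they exhaust $S$ and the partition is balanced.
\end{proof}

\section{Functions with spectral constraints}

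Let $B\subseteq X$ and $B'\subseteq Y$ have size $\beta$. The function $\tau\mapsto\sum_{\pi\in\Omega(B,B')}g(\tau\cup\pi)$ on $\Omega(X\setminus B,Y\setminus B')$ is called a {\em $\beta$-marginal} of $g$. Let $C(N,a,b)$ be the space of all $g\in V_a$ whose $\beta$-marginals lie in $V_{a+1}$ for all $\beta>b$. These spaces contain both kinds of functions that interest us.

\begin{lemma}\label{class}
\begin{enumerate}
\item $U_{[i,j]}(n)\subseteq C(n,n-j,n-i)$.
\item For $c\ge0$, every $c$-eigenfunction of $S_n$ lies in $C(n,c+1,c+1)$.
\item The differences of a function from $C(N,a,b)$ lie in $C(N-2,a-1,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Pieri's rule, if $\nu$ is in the spectrum of a $\beta$-marginal of $g$, then $\lambda/\nu$ is a horizontal strip of size $\beta$ for some $\lambda$ in the spectrum of $g$. In particular $\lambda_1\ge\beta$ and $\nu_1\ge\lambda_2$. In part 1 the marginals with $\beta>n-i$ therefore vanish. In part 2 each $\lambda$ has a removable box of content $c$, by Lemma \ref{jm}. So either $\lambda_1=c+1$ or $\lambda_2\ge c+2$, which gives the claim. Part 3 holds because a marginal of a difference is a difference of a marginal.
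\end{proof}

\begin{lemma}\label{sparse}
Let $H$ be a $\Delta$-graph and $a\ge8\Delta$. Let $g\in C(N,a,b)$ be a nonzero $H$-polynomial with $h(m)\ge a$ for all monomials, and let $a+s$ be the largest of these $h(m)$. Then
$$|g|\ge e^{-2\Delta}(a+s)!\,M(N-8\Delta,b+s).$$
\end{lemma}
\begin{proof}
Let $E$ consist of $k$ positions and $k$ values, where $8\Delta\le k\le a$. Let $R$ be a matching avoiding $E$ with $|R|<N-b-k$. Take the marginal over all points outside $E$ and $R$. It is an $H$-polynomial in $V_{a+1}$. Its coefficient at $x_R$ is the sum of $\varphi(m)(h(m)-k)!$ over all $m\supseteq R$ in which $E$ is free. By Lemma \ref{indep} this coefficient is zero. Hence
\begin{equation}\label{test}
\sum_{m:\ E\text{ free}}\varphi(m)(h(m)-k)!\,q(m)=0\qquad\text{if }\deg q<N-b-k.
\end{equation}

Let $\psi$ be the restriction of $\varphi$ to $h(m)=a+s$. We verify the conditions of Lemma \ref{count} with $p=8\Delta$ and with $b+s$ in place of $b$. For (a), apply \eqref{test} with $k=8\Delta$ to $q(m)\prod_{t=a}^{a+s-1}(h(m)-t)$, and sum over all $E$. For (b), take $k=a$ and choose $E$ inside the prescribed free block. Let $q$ be the indicator that $R\subseteq m$ and that the other $2s$ points of the block are free. Then $\deg q\le|R|+2s<N-b-a$, so \eqref{test} applies.

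Thus $g$ has at least $M(N-8\Delta,b+s)$ monomials of the smallest size. It remains to apply Lemma \ref{omega}(1) to each of them.
\end{proof}

We come to the first main theorem.

\begin{theorem}\label{main1}
Let $a$ be sufficiently large, $a\le b$, $n\le a\sqrt{\ln a}$ and $r=\lceil n/b\rceil$. Let $g\in C(n,a,b)$, $g\not\equiv0$. Then
$$|g|\ge(er)^{-32r^2}a!\,M(n,b).$$
If $g\in V_{a+1}$, the right-hand side may be multiplied by $\sqrt a$.
\end{theorem}
\begin{proof}
Let $T=\lfloor a/4\rfloor$. For $0\le t\le2T$ put $a_t=a-t$ and $C_t=C(n-2t,a_t,b)$. For a nonzero $g\in C_t$ let $\alpha=\alpha(g)$ be the largest number with $g\in V_\alpha$, and put
$$w_t(g)=a_t!\,M(n-2t,b)\,a^{(\alpha-a_t)/2}.$$
Let $\kappa_t$ be the minimum of $|g|/w_t(g)$, with $\kappa_t=\infty$ if $C_t=0$. We claim that for every positive integer $L\le a^{1/20}$ and every $t<2T$,
\begin{equation}\label{rec}
\kappa_t\ge\min\big(L\kappa_{t+1},\ (er)^{-16Lr^2}\big).
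\end{equation}

Suppose that $|g|<L\kappa_{t+1}w_t(g)$, and put $K=Lr^2\le\alpha^{1/10}$. A nonzero difference $D$ of $g$ lies in $C_{t+1}$ and has $\alpha(D)\ge\alpha-1$. By \eqref{Mineq},
$$|D|\ge\kappa_{t+1}w_{t+1}(D)\ge\frac{\kappa_{t+1}w_t(g)}{r^2a_t}\ge\frac{|g|}{Ka_t}.$$
If $D\in V_\alpha$, we gain a further factor $\sqrt a$. Since $a_t\le\alpha$ and $a_t/\sqrt a\le\sqrt\alpha$, Lemma \ref{red} applies with $\alpha$ in place of $a$. Then Lemma \ref{sparse} applies with $\Delta=2K$ and some $s\ge\alpha-a_t$. Together with \eqref{Mineq} it gives
$$|g|\ge e^{-2\Delta}r^{-8\Delta}(a_te^{-r})^s\,a_t!\,M(n-2t,b)\ge(er)^{-8\Delta}w_t(g),$$
because $a_te^{-r}\ge\sqrt a$. This proves \eqref{rec}.

By Lemma \ref{dkw}, $\kappa_{2T}\ge1/M(n,b)\ge r^{-n}$. Apply \eqref{rec} $T$ times with $L=\lfloor a^{1/20}\rfloor$. Since $L^T\ge r^n$, we get $\kappa_T\ge(er)^{-16Lr^2}\ge2^{-T}$. Applying \eqref{rec} $T$ more times with $L=2$, we get $\kappa_0\ge(er)^{-32r^2}$.
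\end{proof}

Combining this with Lemmas \ref{constr}(2) and \ref{class}(1), and absorbing small $n$ into the constant, we obtain the following.

\begin{corollary}\label{levels}
For every $\varepsilon>0$ there is $\kappa>0$ such that for all $0\le i\le j\le(1-\varepsilon)n$ the minimum support of a nonzero function from $U_{[i,j]}(n)$ lies between $\kappa\,(n-j)!\,M(n,n-i)$ and $(n-j)!\,M(n,n-i)$. For $i\le n/2$ the upper bound equals $2^i(n-j)!$.
\end{corollary}

\section{Case of large eigenvalues}

Our second main theorem gives the exact answer.

\begin{theorem}\label{main2}
Let $0<\gamma<1/2$, $n\ge n_0(\gamma)$ and $c\ge n/(\ln n)^\gamma$. Let $f$ be a $c$-eigenfunction of $S_n$. Then
$$|f|\ge(c+1)!\,M(n-1,c),$$
with equality if and only if $f\in F(n,c)$.
\end{theorem}
\begin{proof}
Fix $\gamma<\gamma'<1/2$ and a sufficiently large $c$. It suffices to treat all $n$ with $c+1\le n\le c(\ln c)^{\gamma'}$, and we do so by induction on $n$. Put
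$$d=n-1-c,\qquad r=\lceil n/c\rceil,\qquad P=(c+1)!\,M(n-1,c)\le(n-d)!\,r^d.$$
By Lemma \ref{constr}(1), we have to show that $|f|\le P$ implies $f\in F(n,c)$. For $d=0$ the function $f$ is constant and the claim holds. Let $d\ge1$ and $|f|\le P$.

By Lemma \ref{class}, $f\in V_{c+1}$ and its differences lie in $C(n-2,c,c+1)$. Theorem \ref{main1} and \eqref{Mineq} show that the hypotheses of Lemma \ref{red} hold with $a=c+1$ and $K=\lceil(er)^{34r^2}\rceil$. Here $K=c^{o(1)}$ because $\gamma'<1/2$. So $f=\sum\varphi(m)x_m$, where all monomials have at most $d$ edges, and the edges that occur form a $\Delta$-graph $H$ with $\Delta=2K$.

\textbf{Step 1: $H$ has no edge at position $1$.} Write $f=f_0+\sum_ux_{(1,u)}f_u$, where $f_u=\partial_{1u}f$ and position $1$ is free in all monomials of $f_0$. Suppose that some $f_u$ is nonzero.

Consider the permutations with $\sigma(1)=y$. On them $A(x_{(1,u)}f_u)$ is zero if $y=u$. If $y\ne u$, it equals the polynomial $f_u^{y\to u}$ obtained from $f_u$ by replacing each edge $(i,y)$ with $(i,u)$. So on these permutations
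\begin{equation}\label{centre}
(Af_0-cf_0)+\sum_{u\ne y}f_u^{y\to u}=cf_y,
\end{equation}
where the first term is given by \eqref{eig}. All edges in \eqref{centre} lie in a $2\Delta$-graph, and all monomials have at least $c$ free positions. By Lemma \ref{indep}, \eqref{centre} holds coefficient by coefficient.

Suppose that a monomial of $f_u$ contains $(i,y)$ and that $(i,u)\notin H$. The corresponding monomial of $f_u^{y\to u}$ then occurs nowhere else in \eqref{centre}, which is impossible. So all positions used by $x_{(1,u)}f_u$ are neighbours of $u$ in $H$, and $f$ has a monomial with at most $\Delta$ edges. Lemma \ref{omega}(1), applied to a smallest monomial, gives
$$e^{-2\Delta}(n-\Delta)!\le|f|\le(n-d)!\,r^d .$$
For $d\ge2\Delta$ this implies $c^{d/2}\le(er)^d$, which is false. So $d<2\Delta=c^{o(1)}$ and $r=2$. Hence $\Delta$ and $d$ are bounded by absolute constants.

Now $|f|\le2^d(n-d)!$. By Lemma \ref{omega}(1), all monomials have exactly $d$ edges and their number $\ell$ is bounded. The supports of two different $x_m$ share at most $(n-d-1)!$ permutations, so $|f|\ge(\ell-o(1))(n-d)!$ and $\ell\le2^d$. Thus $f_0$ has fewer than $2^d$ monomials.

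Normalize $f$ so that $\max|\varphi(m)|=1$. By \eqref{centre}, all coefficients of all $f_y$ are $O(1/n)$. Since $n<2(c+2)$, Lemma \ref{jm} gives $\lambda_1=c+1$ on the spectrum of $f$. So $f$ is orthogonal to $x_R$ for $|R|<d$. Dividing this relation by $(n-d)!$ we get
$$\sum_{m\supseteq R}\varphi(m)=O(1/n)\qquad(|R|<d),$$
where $m$ runs over the monomials of $f_0$.

The matrix of this system has independent columns, by the usual bound for null designs \cite{FP}. Indeed, in a nonempty family of fewer than $2^d$ matchings, repeated halving isolates one member by fewer than $d$ conditions on single edges. Without its zero rows the matrix is a $0/1$ matrix of bounded size. So all coefficients of $f_0$ are $O(1/n)$ as well, contrary to the normalization.

\textbf{Step 2: $H$ is an $r$-graph.} By Step 1, \eqref{eig} and Lemma \ref{indep},
\begin{equation}\label{coef}
(d-|m|)\varphi(m)+\sum_i\varphi(m\cup(i,y))=0\qquad\text{whenever $y$ is free in $m$.}
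\end{equation}
For $(i,j)\in H$ the coefficients of $\partial_{ij}f$ satisfy the same equations with $d-1$ in place of $d$. By \eqref{eig} and Lemma \ref{indep}, $\partial_{ij}f$ is a $c$-eigenfunction of $S_{n-1}$. The induction assumption gives $|\partial_{ij}f|\ge P/r$. By Lemma \ref{split}, each point lies on at most $r$ edges of $H$.

\textbf{Step 3: the form of $f$.} Let a smallest monomial have $d-s$ edges and cover the set of values $U$. Let $\psi$ be the restriction of $\varphi$ to the matchings of $U$ into $\{2,\dots,n\}$. By \eqref{coef}, $\psi$ is harmonic. Lemmas \ref{harm} and \ref{omega}(1) give
$$|f|\ge e^{-2r}(c+1+s)!\,M(n-1,c+s)\ge e^{-2r}(ce^{-r})^sP.$$
Hence $s=0$, and all monomials have $d$ edges.

Apply Lemma \ref{split} to the values of $U$ one after another, each time keeping the part $g'$. We end with $f_U=\sum\psi(m)x_m$. So $|f|\ge|f_U|$, and the inequality is strict unless $f=f_U$. On the other hand, $|f_U|=(c+1)!\,|\psi|\ge P$. Therefore $f=f_U$ and $|\psi|=M(n-1,c)$. By Lemma \ref{harm}, $f\in F(n,c)$.
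\end{proof}

\begin{corollary}
For all sufficiently large $n$ and all $1\le d<n/2$ we have $\mu(n,n-1-d)=2^d(n-d)!$. The optimal eigenfunctions are exactly the nonzero multiples of the $PI$-eigenfunctions.
\end{corollary}

\section{Case of small eigenvalues}

\begin{theorem}\label{main3}
Every eigenfunction $f$ of $S_n$ satisfies $\ln|f|\ge(1-o(1))\,n\ln\ln n$. For $|\theta|\le n/\ln n$ we have
$$(1-o(1))\,n\ln\ln n\le\ln\mu(n,\theta)\le(2+o(1))\,n\ln\ln n.$$
\end{theorem}
\begin{proof}
The upper bound is Lemma \ref{small}. Let $S$ be the support of an eigenfunction $f$, and let $\sigma\in S$ and $i\ne1$. If $\sigma\circ(1\,i)\notin S$, the eigenvalue equation at this vertex shows that it has a second neighbour in $S$. In either case there is a position $j\ne i$, possibly $j=1$, such that the following move stays in $S$: the value $\sigma(1)$ goes to position $i$, the value $\sigma(i)$ goes to position $j$, and, if $j\ne1$, the value $\sigma(j)$ goes to position $1$. Fix one such $j$ for each pair $(\sigma,i)$.

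Let $T=\lceil n\ln\ln n/\ln n\rceil$ and $t=n-2T$. We run a random walk in $S$, starting from a fixed $\sigma_0$ and the set $Z_0=\emptyset$. At step $s$ choose $i_s$ uniformly among the {\em new} positions, those different from $1$ and from all earlier $i$'s and $j$'s. The move defines $j_s$ and $\sigma_s$. Put $Z_s=(Z_{s-1}\setminus\{j_s\})\cup\{i_s\}$. Stop when $|Z_s|=T$ or $s=t$.

The size of $Z_s$ never decreases, and it increases whenever $j_s$ is new. So at step $s$ there are at least $n-s-T\ge T$ new positions.

\textbf{Case 1: the walk stops with $|Z_s|=T$.} Fix the final permutation $\sigma$ and the set of $T$ steps whose positions $i$ belong to the final set $Z$. There are at most $2^n|S|$ choices. A position in the final $Z$ still holds the value it received from position $1$. So at each of these $T$ steps we must have chosen the position that the current value at position $1$ has in $\sigma$. Hence this case has probability at most $2^n|S|\,T^{-T}$.

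\textbf{Case 2: the walk makes $t$ steps and $|Z_t|<T$.} Fix $\sigma_t$ and $Z_t$, and recover the walk backwards. There are fewer than $T$ possibilities for $i_s\in Z_s$. Since $i_s$ was new, $j_s$ is the position of the value $\sigma_0(i_s)$ in $\sigma_s$. This determines $\sigma_{s-1}$ and leaves at most two possibilities for $Z_{s-1}$. So there are at most $2^n|S|(2T)^t$ such walks. Each has probability at most $\prod_{s=1}^t(n-s-T)^{-1}\le1/t!$.

Adding the two cases, we obtain
$$1\le4^n|S|\big(T^{-T}+(eT/t)^t\big).$$
Both terms in the brackets are $\exp(-(1+o(1))n\ln\ln n)$, and the theorem follows.
\end{proof}

For $|\theta|\ge n/\ln n$, Lemmas \ref{dkw} and \ref{constr}(1) give $(|\theta|+1)!\le\mu(n,\theta)\le(|\theta|+1)!\,\lceil\ln n\rceil^n$. Together with Theorem \ref{main3} this covers the whole spectrum.

\begin{corollary}
Uniformly over all eigenvalues $\theta$ of $S_n$,
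$$\ln\mu(n,\theta)=\Theta(|\theta|\ln n+n\ln\ln n).$$
The smallest support among all eigenfunctions of $S_n$ is $(\ln n)^{(1+o(1))n}$, and a support of this size occurs for $\theta=\lceil n/\ln n\rceil$.
\end{corollary}

\section{Discussion}

In the range of Theorem \ref{main2} the optimal eigenfunctions are products of elementary factors and take at most three values, as in the Hamming graphs \cite{VV}. The following remarks show the limits of this picture and of our results.

\textbf{Remark 1.} Theorem \ref{main2} is false for every $\gamma>2$. Indeed, for $1\le c\le2n/(\ln n)^\gamma$ we have
$$M(n-1,c)\ge(n-1)!/c^{n-1}\ge(\ln n)^{(\gamma-o(1))n},$$
which exceeds the bound of Lemma \ref{small}. So the supremum of the exponents $\gamma$ for which the theorem holds lies between $1/2$ and $2$. We have not determined it. We also do not know the asymptotics of $\ln\mu(n,0)$ more precisely than in Theorem \ref{main3}.

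\textbf{Remark 2.} Theorem \ref{main2} requires large $n$, and we have not tried to estimate $n_0$. The formula fails already for $n=6$ and $c=1$. Mogilnykh \cite{Mog} found a perfect bitrade of volume $96$ in $S_6$, which gives $\mu(6,1)\le192<2!\cdot5!$.

\textbf{Remark 3.} The upper bound in Corollary \ref{levels} is not always the minimum. The function $x_{(1,1)}-x_{(2,2)}$ lies in $U_{[1,1]}(n)$ and has $2(n-1)!-2(n-2)!$ nonzeros. It remains open whether $\kappa$ can be replaced by $1-o(1)$.

\end{document}
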